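\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Power-law bounds for long-range percolation\\ without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the random-cluster model on $\Z^d$ with couplings $J(x)\geq c\|x\|^{-d-\alpha}$, where $0<\alpha<d$. For every $q\geq1$ we prove that the critical free measure $\phi$ satisfies
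\[
\phi(|K|\geq n)\leq Cn^{-\min\{1/2,\,(d-\alpha)/(d+\alpha)\}}
\qquad\text{and}\qquad
\sum_{\|x\|\leq r}\phi(0\lr x)\leq Cr^{\alpha},
\]
where $K$ is the cluster of the origin and the first bound carries a logarithmic factor when $\alpha=d/3$. These are the exponents predicted for Bernoulli percolation in the effectively long-range regime. The volume bound uses no correlation inequality. It holds for the finite clusters of a large class of translation-invariant random graphs, within which its exponent is optimal for every $d$ and $\alpha$.

We also prove that translation invariance and a lower bound $c\|x\|^{-d-\alpha}$ on conditional edge probabilities are enough by themselves to force a power-law bound on finite clusters. The exponent obtained is optimal when $\alpha\geq d/2$.
\end{abstract}

\section{Introduction}

Fix $d\geq1$ and a \textbf{kernel}, that is, an even, summable function $J:\Z^d\to[0,\infty)$. Given $\beta\geq0$, $q>0$ and a finite set $V\subset\Z^d$, the \textbf{long-range random-cluster measure} $\phi_{V,\beta,q}$ gives each graph $\omega$ with vertex set $V$ a probability proportional to
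\[
q^{k(\omega)}\prod_{\{x,y\}\in\omega}\bigl(e^{\beta J(y-x)}-1\bigr),
\]
where $k(\omega)$ is the number of \textbf{clusters} (connected components) of $\omega$. The case $q=1$ is long-range Bernoulli percolation, and integers $q\geq2$ correspond to the Ising and Potts models. When $q\geq1$ these measures increase stochastically with $V$ and with each coupling, and converge as $V\uparrow\Z^d$ to the translation-invariant \textbf{free measure} $\phi_{\beta,q}$ \cite{ACCN,Grimmett}. We write $K_x$ for the cluster of $x$, put $K=K_0$, and let $|K|$ be its number of vertices. We use the supremum norm and write $\Lambda_r=\{x\in\Z^d:\|x\|\leq r\}$. Our only assumption on the kernel is that
\begin{equation}\label{eq:J}
J(x)\geq c\|x\|^{-d-\alpha}\quad\text{for all $x\neq0$, where $c>0$ and $0<\alpha<d$.}
\end{equation}
The \textbf{critical parameter} $\beta_c=\inf\{\beta:\phi_{\beta,q}(|K|=\infty)>0\}$ is then positive and finite \cite{NS,ACCN}.

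Berger \cite{Berger} proved that there is no infinite cluster at $\beta_c$ when $q=1$, and, for power-law kernels, under the free measure for every $q\geq1$. This fails when $d=\alpha=1$ \cite{AN}. Hutchcroft \cite{H21} made the case $q=1$ quantitative, showing under \eqref{eq:J} that
\begin{equation}\label{eq:old}
\phi_{\beta_c,1}(|K|\geq n)\leq Cn^{-(d-\alpha)/(2d+\alpha)},
\qquad
\frac1{|\Lambda_r|}\sum_{x\in\Lambda_r}\phi_{\beta_c,1}(0\lr x)\leq Cr^{-2(d-\alpha)/(3d)}.
\end{equation}
In \cite{H22} he improved these exponents to $(d-\alpha)/(2d)$ and $d-\alpha$. For sufficiently regular power-law kernels he later determined the order of the volume tail when $\alpha<d/3$, when $\alpha=d/3<2$, and when $d/3<\alpha<1$, and also for larger $\alpha$ under a hypothesis on the correlation length \cite{HI,HII,HIII}. For recent progress on independent models with $\alpha>d$ or with nearest-neighbour edges, see \cite{Pei,Feng} and the references there.

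The proofs in \cite{H21,H22} depend on the BK inequality, which is false for $q>1$. The remaining ingredients of \cite{H21} can be adapted to the random-cluster model, as is noted there, but on their own they need $\alpha<d/2$ and give worse exponents. Sharp results for dependent models have typically relied on special structure: reflection positivity bounds the two-point function for integer $q$ and particular kernels \cite{FILS}, and the volume exponent of the nearest-neighbour FK-Ising model is known for $d\geq6$ \cite{EGPS}. Our main theorem improves both exponents in \eqref{eq:old} and holds for every real $q\geq1$. Put
\[
\psi(n)=\begin{cases}
n^{-1/2}&\alpha<d/3,\\
n^{-1/2}(\log 2n)^4&\alpha=d/3,\\
n^{-(d-\alpha)/(d+\alpha)}&\alpha>d/3.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $d\geq1$, let $q\geq1$, and let $J$ be a kernel satisfying \eqref{eq:J}. There is a constant $C$ such that
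\begin{align}
\phi_{\beta,q}(|K|\geq n)&\leq C\psi(n)\label{eq:mainvol}\\
\text{and}\qquad\frac1{|\Lambda_r|}\sum_{x\in\Lambda_r}\phi_{\beta,q}(0\lr x)&\leq Cr^{-d+\alpha}\label{eq:maintwo}
\end{align}
for all $\beta\leq\beta_c$ and all integers $n,r\geq1$.
\end{theorem}

For $q=1$, the bound \eqref{eq:maintwo} is \cite[Theorem 1.1]{H22}, which we quote rather than reprove. If the critical volume tail and two-point function behave as $n^{-1/\delta+o(1)}$ and $\|x\|^{-d+2-\eta+o(1)}$, then the theorem gives
\begin{equation}\label{eq:exponents}
\delta\leq\max\Bigl\{2,\frac{d+\alpha}{d-\alpha}\Bigr\}\qquad\text{and}\qquad 2-\eta\leq\alpha
\end{equation}
for every $q\geq1$. Here $\delta$ describes cluster volumes; for $q\neq1$ it need not equal the exponent of the critical isotherm.

\medskip

\textbf{Other models.} The volume bound uses just one property of the random-cluster model. Let $\omega$ be a random graph with vertex set $\Z^d$, and let $\bv=(\bv_e)$ be random weights in $(0,\infty]$ indexed by unordered pairs of distinct vertices, with $(\omega,\bv)$ translation-invariant in law. We say that $\omega$ has \textbf{bridge weights} $\bv$ if
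\begin{equation}\label{eq:bridge}
\bP(H\text{ and }H'\text{ are clusters}\mid\bv)=\bv_e^{-1}\,\bP(H\cup H'\cup\{e\}\text{ is a cluster}\mid\bv)
\end{equation}
almost surely, whenever $H$ and $H'$ are vertex-disjoint finite connected graphs and $e$ has one endpoint in each. Random-cluster measures have this property with $\bv_{\{x,y\}}=(e^{\beta J(y-x)}-1)/q$. This includes translation-invariant infinite-volume limits with $q<1$, where the FKG inequality is unavailable. Bernoulli percolation in an arbitrary stationary random environment $(\mathbf p_e)$ has it with $\bv_e=\mathbf p_e/(1-\mathbf p_e)$.

\begin{theorem}\label{thm:bridge}
Let $0<\alpha<d$ and $c>0$. There is $C=C(d,\alpha,c)$ such that if $\omega$ has bridge weights satisfying $\bv_{\{x,y\}}\geq c\|x-y\|^{-d-\alpha}$ almost surely for all $x\neq y$, then
\[
\bP(n\leq|K|<\infty)\leq C\psi(n)\qquad\text{for all }n\geq1.
\]
\end{theorem}

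No criticality, ergodicity or mixing is assumed. One can also discard the identity \eqref{eq:bridge} and keep only the lower bound on edge probabilities. Put
\[
s_0=\frac{\min\{d/2,\ d-\alpha\}}{d+\alpha}.
\]

\begin{theorem}\label{thm:insertion}
Let $0<\alpha<d$, $c>0$ and $0<s<s_0$. There is $C=C(d,\alpha,c,s)$ such that the following holds. If $\omega$ is a translation-invariant random graph on $\Z^d$ with
\begin{equation}\label{eq:insertion}
\bP\bigl(\{x,y\}\in\omega\bigm|\text{the states of all other pairs}\bigr)\geq c\|x-y\|^{-d-\alpha}
\end{equation}
almost surely for all $x\neq y$, then $\bP(n\leq|K|<\infty)\leq Cn^{-s}$ for all $n\geq1$.
\end{theorem}

For every $0<\alpha<d$, the exponent $s_0$ is larger than the volume exponents obtained for independent edges in \cite{H21,H22}.

\medskip

\textbf{Infrared bounds.} For $q>1$ our proof of \eqref{eq:maintwo} gives more. It shows that the infrared bound $\hat\tau(k)\leq C|k|^{-\alpha}$ holds after decreasing rearrangement.

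\begin{theorem}\label{thm:fourier}
Let $q>1$ and let $J$ be a kernel satisfying \eqref{eq:J}. The numbers $\tau(x)=\phi_{\beta_c,q}(0\lr x)$ are the Fourier coefficients of a function $\hat\tau\geq0$ on $[-\pi,\pi]^d$, and there is a constant $C$ such that $\operatorname{Leb}\{\hat\tau>u\}\leq Cu^{-d/\alpha}$ for all $u>0$.
\end{theorem}

\subsection{About the proof}

There are three separate arguments.

\medskip

\noindent\textbf{Exchanging branches.} Let $m_k=\bE[|K|^ke^{-h|K|}]$. A cluster with a distinguished bridge is the same thing as a pair of rooted clusters. By \eqref{eq:bridge}, counts of long bridges therefore define a bilinear form that is nearly positive semidefinite. In Section~\ref{sec:exchange} we apply Cauchy--Schwarz to this form and obtain $m_1m_3\geq3m_2^2$, up to errors that are small whenever the desired bound is badly violated. Without errors, this inequality says that $m_1^{-2}$ is concave in $h$, which gives $m_1=O(h^{-1/2})$. The constant $3$ is attained by the chi-squared law, which describes size-biased cluster volumes in Hutchcroft's high-dimensional analysis \cite{HI}. Comparing the two states of an edge between two clusters is also the starting point of \cite{AKN} and of the two-ghost inequality in \cite{H21}.

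\medskip

\noindent\textbf{Gaussian domination.} Fr\"ohlich, Simon and Spencer \cite{FSS} prove the infrared bound by using reflections to show that a constant field maximizes a certain partition function. In Section~\ref{sec:infrared} we find a constant maximizer by using the FKG inequality instead, through the classical fact that the maximizers of a supermodular function form a lattice \cite{Topkis}. The effect of a constant field is then bounded by that of the long edges.

\medskip

\noindent\textbf{Counting trifurcations.} Section~\ref{sec:trif} is a quantitative form of the Burton--Keane argument \cite{BK,GKN}. We join three large clusters with two new edges, at a scale where different large clusters begin to intermingle. The difficulty is that the edges leave the middle cluster from different vertices, so that the operation could have very many inverses. We show that for typical choices it has only $O(\log^2n)$.

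\subsection{Sharpness and comparison to predictions}

For Bernoulli percolation with a power-law kernel, Sak's criterion \cite{Sak} and hyperscaling predict equality in \eqref{eq:exponents} for all $\alpha$ below the crossover to short-range behaviour; see \cite[Section 1.3]{H21}. Equality is known for $\eta$ when $\alpha<1$ \cite{BB} and for $\delta$ when $d/3<\alpha<1$ \cite{HII}, and $\delta\geq2$ always holds \cite{AB}. In particular, the exponent $1/2$ in Theorem~\ref{thm:bridge} cannot be improved. The following example shows that the exponent $(d-\alpha)/(d+\alpha)$ in Theorems~\ref{thm:bridge} and~\ref{thm:insertion} cannot be improved for any $d$ and $\alpha$.

\begin{prop}\label{prop:example}
Let $0<\alpha<d$. There are $c,c'>0$ such that for every integer $\ell\geq1$ there is a random graph that satisfies the hypotheses of Theorems~\ref{thm:bridge} and~\ref{thm:insertion} with constant $c$, has no infinite clusters, and has $\bP(|K|\geq n)\geq c'n^{-(d-\alpha)/(d+\alpha)}$ for $n=\ell^d$.
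\end{prop}

\begin{proof}
Let $R=3\lceil n^{2/(d+\alpha)}\rceil\geq3\ell$. Place a cube of side $\ell$ at each point of a uniformly shifted copy of $R\Z^d$ and open every edge inside these cubes. Open each other pair $\{x,y\}$ independently with probability $p(y-x)$, where $p(x)=c(1\vee\|x\|)^{-d-\alpha}$. Since $p*p\leq Ccp$, we have $\sum_{k\geq1}p^{*k}\leq2p$ for small $c$. The total weight of paths from one cube to all the other cubes is therefore at most $Ccn^2R^{-d-\alpha}\leq1/2$. Counting self-avoiding paths in the graph with the cubes contracted shows that all clusters are finite. The origin lies in a cube with probability $n/R^d\geq c'n^{-(d-\alpha)/(d+\alpha)}$.
\end{proof}

In this example $\sum_{x\in\Lambda_\ell}\bP(0\lr x)\geq c'\ell^{2d\alpha/(d+\alpha)}\gg\ell^\alpha$, so \eqref{eq:maintwo} does not extend to the setting of Theorem~\ref{thm:bridge}.

Some questions are left open. We do not expect the power of the logarithm at $\alpha=d/3$ to be optimal: for Bernoulli percolation with $d=3\alpha<6$ the true power is $1/4$ \cite{HIII}. We do not know whether $s_0$ is optimal in Theorem~\ref{thm:insertion} when $\alpha<d/2$. We prove no lower bounds for the random-cluster model, whose transition may be of first order when $q>2$.

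\section{An exchange inequality}\label{sec:exchange}

We begin with two facts that are used here and in Section~\ref{sec:trif}. The first is the \textbf{mass-transport principle}, in the following form. If a non-negative random field $f$ and a random partition of $\Z^d$ are jointly translation-invariant, and $f$ vanishes on infinite parts, then $\bE f(0)$ is the expected average of $f$ over the part containing $0$.

The second concerns \textbf{bridges}, the edges of a connected graph whose deletion disconnects it. We call the vertex sets of the two resulting components \textbf{sides}. Then
\begin{equation}\label{eq:sides}
\text{any two sides are nested, are disjoint, or together cover all vertices.}
\end{equation}
Indeed, if $e\neq e'$ are bridges then $e'$ lies within one side of $e$, and the other side of $e$ is contained in a side of $e'$.

For $h>0$ let $m_k=m_k(h)=\bE[|K|^ke^{-h|K|}]$. Here and below, infinite clusters contribute zero.

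\begin{theorem}[Exchange inequality]\label{thm:exchange}
Let $R\geq1$ be an integer and let $\lambda>0$. Suppose that $\omega$ has bridge weights with $\bv_{\{x,y\}}\geq\lambda$ whenever $0<\|x-y\|<R$. Then for every $h>0$, with $\eps=\lambda h^{-2}$,
\begin{equation}\label{eq:exchange}
m_2\leq(1+3\eps)\Bigl(\frac{m_1m_3}{3}\Bigr)^{1/2}+\Bigl(\frac{(1+\eps)m_2m_3}{\lambda R^d}\Bigr)^{1/3}.
\end{equation}
\end{theorem}

Partition $\Z^d$ into cubes of side $R$, shifted uniformly and independently of $(\omega,\bv)$, and let $B(x)$ be the cube containing $x$. If $e$ is a bridge of a finite cluster and its endpoints lie in the same cube, \textbf{mark} it with probability $\lambda/\bv_e$, independently for different bridges. The bridges of $H\cup H'\cup\{e\}$ are $e$ and the bridges of $H$ and $H'$. Hence \eqref{eq:bridge} gives, conditionally on the partition,
\begin{equation}\label{eq:marked}
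\bP(H\cup H'\cup\{e\}\text{ is a cluster and $e$ is marked})=\lambda\,\bP(H\text{ and }H'\text{ are clusters})
\end{equation}
whenever $e$ lies within a cube, where $H$ and $H'$ now carry prescribed marks.

For non-negative fields $f,g$ that are translation-covariant functions of the marked graph, define
\begin{equation}\label{eq:form}
\langle f,g\rangle=\bE\Bigl[f(0)\sum_{y\in B(0)}g(y)\Bigr]=R^{-d}\,\bE\Bigl[\sum_{x\in B(0)}f(x)\sum_{y\in B(0)}g(y)\Bigr].
\end{equation}
The second expression comes from mass transport and shows that the form satisfies the Cauchy--Schwarz inequality. Let $\langle f,g\rangle_{\neq}$ be the first expression with the sum restricted to $y\notin K$.

If $\bx$ and $\by$ are tuples of vertices in a finite cluster, let $\ell(\bx,\by)$ be the number of marked edges that have all of $\bx$ on one side and all of $\by$ on the other. For $j\in\{1,2\}$ and $z\in[0,1]$, with $0^0=1$, put
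\[
f_{j,z}(x)=e^{-h|K_x|}\sum_{\bx\in K_x^j}z^{\ell(\bx,x)}.
\]

\begin{lemma}\label{lem:cut}
For $j,k\in\{1,2\}$ and $z,z'\in[0,1]$,
\[
\lambda\langle f_{j,z},f_{k,z'}\rangle_{\neq}
=\bE\Biggl[\frac{e^{-h|K|}}{|K|}\sum_{\bx\in K^j}\sum_{\by\in K^k}\sum_{i=1}^{\ell(\bx,\by)}z^{i-1}(z')^{\ell(\bx,\by)-i}\Biggr].
\]
\end{lemma}

\begin{proof}
The marked edges separating $\bx$ from $\by$ are linearly ordered from $\bx$ to $\by$. Let $(x,y)$ be the $i$th, oriented in this direction, and let $H\ni x$ and $H'\ni y$ be the marked graphs left by its deletion. A marked edge of $H$ separates $\bx$ from $\by$ in $K$ exactly when it separates $\bx$ from $x$ in $H$. Thus $\ell(\bx,x)=i-1$ in $H$, and likewise $\ell(\by,y)=\ell(\bx,\by)-i$ in $H'$. The quantity inside the expectation is therefore $|K|^{-1}$ times the sum, over oriented marked edges $(x,y)$ of $K$, of $f_{j,z}(x)f_{k,z'}(y)$ evaluated after deleting that edge. By mass transport its mean equals the mean of the same sum restricted to $x=0$, without the factor $|K|^{-1}$. Now sum over $y$, $H$ and $H'$ and apply \eqref{eq:marked}.
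\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Let
\[
N_{jk}=\bE\Bigl[|K|^{-1}e^{-h|K|}\,\#\bigl\{(\bx,\by)\in K^j\times K^k:\ell(\bx,\by)\geq1\bigr\}\Bigr].
\]
Since $\int_0^1\ell z^{\ell-1}\,dz=1$ for $\ell\geq1$, Lemma~\ref{lem:cut} gives two formulas for this quantity:
\begin{equation}\label{eq:twoformulas}
N_{jk}=\lambda\int_0^1\langle f_{j,z},f_{k,z}\rangle_{\neq}\,dz=\lambda\langle f_{j,0},f_{k,1}\rangle_{\neq}.
\end{equation}
Clearly $N_{11}\leq m_1$. By \eqref{eq:sides}, at most one of the three ways to divide a $4$-tuple into two pairs is realized by a bridge, so $N_{22}\leq m_3/3$. Moreover, $f_{j,z}(x)\leq|K_x|^je^{-h|K_x|}$ and $u^2e^{-hu}\leq h^{-2}$ for $u\geq0$, so
\begin{equation}\label{eq:same}
0\leq\lambda\langle f_{j,z},f_{k,z'}\rangle-\lambda\langle f_{j,z},f_{k,z'}\rangle_{\neq}\leq\lambda\bE\bigl[|K|^{j+k+1}e^{-2h|K|}\bigr]\leq\eps\,m_{j+k-1}.
\end{equation}
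The first formula in \eqref{eq:twoformulas} and Cauchy--Schwarz now give
\begin{equation}\label{eq:CS}
N_{21}\leq\bigl(N_{11}+\eps m_1\bigr)^{1/2}\bigl(N_{22}+\eps m_3\bigr)^{1/2}\leq(1+3\eps)\Bigl(\frac{m_1m_3}3\Bigr)^{1/2}.
\end{equation}

It remains to bound $m_2-N_{21}$. Write $g=f_{2,0}$ and $f=f_{1,1}$, so that $f(x)=|K_x|e^{-h|K_x|}$. By mass transport, $m_2-N_{21}=\bE g(0)$. Apply Cauchy--Schwarz inside the cube in \eqref{eq:form}, then Jensen's inequality, then \eqref{eq:same} and the second formula in \eqref{eq:twoformulas}. This gives
\[
\lambda R^d\Bigl(\bE\sqrt{g(0)f(0)}\Bigr)^2\leq\lambda\langle g,f\rangle\leq N_{21}+\eps m_2\leq(1+\eps)m_2.
\]
On the event that $K$ is finite we have $g(0)^2/f(0)\leq|K|^3e^{-h|K|}$. H\"older's inequality applied to $g=(\sqrt{gf})^{2/3}(g^2/f)^{1/3}$ therefore yields
\[
\bigl(\bE g(0)\bigr)^3\leq\Bigl(\bE\sqrt{g(0)f(0)}\Bigr)^2m_3\leq\frac{(1+\eps)m_2m_3}{\lambda R^d}.
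\]
Together with \eqref{eq:CS}, this proves \eqref{eq:exchange}.
\end{proof}

\section{An infrared inequality without reflection positivity}\label{sec:infrared}

Throughout this section $q>1$. For an integer $S\geq1$ let
\[
U_S(x)=S^{-d}\prod_{i=1}^d\bigl(1-|x_i|/S\bigr)_+.
\]
This is the law of the difference of two independent uniform points of a cube of side $S$, so its Fourier transform takes values in $[0,1]$.

\begin{theorem}\label{thm:infrared}
There is $B=B(q)$ such that the following holds. Let $J$ be a kernel satisfying \eqref{eq:J}, let $\beta>0$, and let $\tau(x)=\phi_{\beta,q}(0\lr x)$. If $w:\Z^d\to\R$ is even and finitely supported, with $0\leq\hat w\leq1$, then for every $S\geq1$,
\begin{equation}\label{eq:infrared}
\sum_xw(x)\tau(x)\leq B\sum_xU_S(x)\tau(x)+\frac{B}{c\beta}S^\alpha w(0).
\end{equation}
\end{theorem}

\subsection{Gaussian domination}

Let $V$ be finite. The \textbf{nullity} of a multigraph $\xi$ on $V$ with $|\xi|$ edges is $\cN(\xi)=|\xi|-|V|+k(\xi)$, the number of edges outside a spanning forest. Given an intensity $\mu:V^2\to[0,\infty)$, let $\xi$ have independent Poisson$(\mu(x,y))$ numbers of edges for the ordered pairs $(x,y)$, loops included. Put $Z(\mu)=\bE q^{\cN(\xi)}$, and let $\phi_\mu$ be the law of $\xi$ biased by $q^{\cN(\xi)}$. Summing over multiplicities shows that under $\phi_\mu$ the underlying simple graph is a random-cluster configuration with $\beta J(y-x)$ replaced by $q(\mu(x,y)+\mu(y,x))$. Adding an edge raises the nullity by one if its endpoints are already connected and leaves it unchanged otherwise, so
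\begin{equation}\label{eq:derivative}
\frac{\partial\log Z(\mu)}{\partial\mu(x,y)}=(q-1)\,\phi_\mu(x\lr y).
\end{equation}
This lies in $[0,q-1]$, and it increases with $\mu$ by the FKG inequality.

For a second multigraph $\xi'$ put $\cN(\xi'|\xi)=\cN(\xi+\xi')-\cN(\xi)$. This is the nullity of $\xi'$ after the clusters of $\xi$ have been contracted. For fixed $\xi$ let $Y_p(\nu)=\bE\,p^{\cN(\xi'|\xi)}$, where $\xi'$ is Poisson with intensity $\nu$. Then
\begin{equation}\label{eq:ZY}
Z(\mu+\nu)=Z(\mu)\,\phi_\mu[Y_q(\nu)].
\end{equation}
As in the Edwards--Sokal coupling \cite{ES}, let $E^\xi$ denote the average over $\sigma\in\{\pm1\}^V$ obtained by giving the clusters of $\xi$ independent uniform signs. In this section $\langle\cdot,\cdot\rangle$ is the inner product of $\R^V$. Put $\gamma=\min\{q-1,1/(q-1)\}\in(0,1]$.

\begin{lemma}\label{lem:ising}
If $\xi'$ is Poisson with intensity $\nu$, then for every function $\Phi$ of $\sigma$,
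\begin{equation}\label{eq:spins}
\bE\bigl[2^{\cN(\xi'|\xi)}E^{\xi+\xi'}\Phi\bigr]=E^\xi\bigl[\Phi\,e^{\langle\sigma,\nu\sigma\rangle}\bigr].
\end{equation}
In particular $Y_2(\nu)=E^\xi e^{\langle\sigma,\nu\sigma\rangle}$. Moreover, $Y_2(\gamma\nu)\leq Y_q(\nu)\leq Y_2(\nu/\gamma)$.
\end{lemma}

\begin{proof}
The product $\prod_{(x,y)\in\xi'}(1+\sigma_x\sigma_y)$ equals $2^{|\xi'|}$ if $\sigma$ is constant on the clusters of $\xi+\xi'$, and vanishes otherwise. The former event has $E^\xi$-probability $2^{k(\xi+\xi')-k(\xi)}$. Hence $2^{\cN(\xi'|\xi)}E^{\xi+\xi'}\Phi=E^\xi[\Phi\prod_{\xi'}(1+\sigma_x\sigma_y)]$, and averaging over $\xi'$ gives \eqref{eq:spins}.

Next, fix a spanning forest of the contracted graph $\xi'$ and keep each edge of $\xi'$ independently with probability $\gamma$. The nullity of the kept set is at most the number of kept edges outside the forest, which is Binomial$(\cN(\xi'|\xi),\gamma)$. Thus $Y_p(\gamma\nu)\leq Y_{1+\gamma(p-1)}(\nu)$ for $p\geq1$. Take $p=2$ and $p=q$, and use $1+\gamma\leq q$ and $1+\gamma(q-1)\leq2$.
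\end{proof}

Add an isolated vertex $\mathfrak g$ to $V$. For $g:V\to[0,\infty)$ let $[g]$ be the intensity that gives mass $g(x)$ to $(x,\mathfrak g)$. By Lemma~\ref{lem:ising} and symmetry of the signs,
\begin{equation}\label{eq:cosh}
Y_2([g])=E^\xi e^{\langle g,\sigma\rangle}=\prod_{\text{clusters $A$ of $\xi$}}\cosh\Bigl(\sum_{x\in A}g(x)\Bigr).
\end{equation}

\begin{prop}\label{prop:domination}
Let $V$ be a discrete torus, let $\mu$ be a translation-invariant intensity, and let $U$ be a symmetric, positive semidefinite, stochastic matrix on $V$. For all $t>0$ and $g:V\to[0,\infty)$,
\[
Z(\mu+[g])\leq Z(\mu+tU)\exp\Bigl(\frac{\langle g,g\rangle}{4\gamma^3t}\Bigr).
\]
\end{prop}

\begin{proof}
Let $F(g)=\log Z(\mu+[g])-\langle g,g\rangle/(4\gamma^3t)$. By \eqref{eq:derivative}, the first term has bounded, increasing partial derivatives. Hence $F$ attains its maximum, and
\[
F(g\vee g')+F(g\wedge g')\geq F(g)+F(g').
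\]
It follows that the pointwise maximum of two maximizers is a maximizer. Taking the maximum of all translates of one maximizer gives a constant maximizer $g\equiv a$. Constants are eigenvectors of $U$ with eigenvalue $1$, so
\[
\frac a\gamma\sum_x\sigma_x\leq\frac{|V|a^2}{4\gamma^3t}+\frac{\gamma t}{|V|}\Bigl(\sum_x\sigma_x\Bigr)^2\leq\frac{|V|a^2}{4\gamma^3t}+\gamma t\langle\sigma,U\sigma\rangle.
\]
By Lemma~\ref{lem:ising} and \eqref{eq:cosh},
\[
e^{-|V|a^2/(4\gamma^3t)}\,Y_q([a])\leq e^{-|V|a^2/(4\gamma^3t)}\,Y_2([a/\gamma])\leq Y_2(\gamma tU)\leq Y_q(tU).
\]
Now \eqref{eq:ZY} gives $\max F=F(a)\leq\log Z(\mu+tU)$.
\end{proof}

\subsection{Proof of the infrared inequality}

\begin{proof}[Proof of Theorem~\ref{thm:infrared}]
Loops do not affect connections, so we may set $J(0)=c$. On $\Z^d$ define
\[
t=\frac{c\beta}{2q}S^{-\alpha},\qquad\mu(x,y)=\frac{\beta J(y-x)}{2q},\qquad\mu_1(x,y)=tU_S(y-x),\qquad\mu_0=\mu-\mu_1.
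\]
Then $\mu_0\geq0$ by \eqref{eq:J}. Restrict these intensities to $V=\{0,\dots,N-1\}^d$, and write $\mu^{\mathrm{per}}$ and $\mu_0^{\mathrm{per}}$ for the periodizations of the unrestricted intensities. Since $J$ is summable, $\mu^{\mathrm{per}}-\mu$ has total mass $o(N^d)$ on $V^2$, so $Z(\mu^{\mathrm{per}})\leq e^{o(N^d)}Z(\mu)$ by \eqref{eq:derivative}. For any $h\in\R^V$ we have $E^\xi e^{\langle h,\sigma\rangle}\leq Y_2([|h|])\leq Y_q([|h|/\gamma])$ by \eqref{eq:cosh} and Lemma~\ref{lem:ising}. Hence \eqref{eq:ZY}, monotonicity of $Z$ and Proposition~\ref{prop:domination} give, uniformly in $h$,
\[
Z(\mu_0)\,\phi_{\mu_0}\bigl[E^\xi e^{\langle h,\sigma\rangle}\bigr]\leq Z\bigl(\mu_0^{\mathrm{per}}+[|h|/\gamma]\bigr)\leq Z(\mu)\exp\Bigl(\frac{\langle h,h\rangle}{8b}+o(N^d)\Bigr),\qquad b:=\frac{\gamma^5t}{2}.
\]
The matrix $W=(w(y-x))_{x,y\in V}$ has its eigenvalues in $[0,1]$. Integrate the last inequality over a centred Gaussian vector $h$ with covariance $2bW$. Since $\det(I-W/2)^{-1/2}\leq e^{\tr W}$, we obtain
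\begin{equation}\label{eq:expmoment}
\frac{Z(\mu_0)}{Z(\mu)}\,\phi_{\mu_0}\bigl[E^\xi e^{b\langle\sigma,W\sigma\rangle}\bigr]\leq\exp\bigl(N^dw(0)+o(N^d)\bigr).
\end{equation}

We now transfer this bound from $\mu_0$ to $\mu$. Under a measure $\bQ$, let $(\xi,\xi')$ be a pair of independent Poisson multigraphs with intensities $\mu_0$ and $\mu_1$, biased by $q^{\cN(\xi+\xi')}$, and let $\sigma$ give independent signs to the clusters of $\xi+\xi'$. Then $\bQ[\sigma_x\sigma_y]=\tau_N(x,y):=\phi_{V,\beta,q}(x\lr y)$. By \eqref{eq:spins}, the left side of \eqref{eq:expmoment} equals
\[
\bQ\Bigl[(2/q)^{\cN(\xi'|\xi)}\exp\bigl(b\langle\sigma,W\sigma\rangle-\langle\sigma,\mu_1\sigma\rangle\bigr)\Bigr].
\]
The nullity $\cN(\xi'|\xi)$ is at most the number of edges of $\xi'$ whose endpoints stay connected in $\xi+\xi'$ when that edge is deleted. By the Mecke formula for Poisson processes, this number has $\bQ$-mean $q\sum_{x,y}\mu_1(x,y)\tau_N(x,y)$. Jensen's inequality therefore gives
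\[
b\sum_{x,y\in V}w(y-x)\tau_N(x,y)\leq(1+q\log q)\,t\sum_{x,y\in V}U_S(y-x)\tau_N(x,y)+N^dw(0)+o(N^d).
\]
By monotonicity in the domain, $\tau_N(x,x+z)\to\tau(z)$ for each $z$, uniformly as the distance from $x$ to the complement of $V$ tends to infinity. Divide by $bN^d$ and let $N\to\infty$ to obtain \eqref{eq:infrared}.
\end{proof}

\section{A trifurcation inequality}\label{sec:trif}

In this section $\omega$ is translation-invariant and satisfies \eqref{eq:insertion}. Write $\theta_n=\bP(n\leq|K|<2n)$.

\begin{prop}\label{prop:trif}
For each $0<s<s_0$ there is $n_0=n_0(d,\alpha,c,s)$ such that if $n\geq n_0$ and $\theta_{3n}\leq\theta_n$, then $\theta_n\leq n^{-s}$.
\end{prop}

Fix $0<\eps\leq1/4$, to be chosen at the end, and let $n$ be large in terms of $d,\alpha,c,\eps$. Since $s_0<1/2$, we may assume that $\theta:=\theta_n\geq n^{-1/2}$. Let $W$ be the set of vertices whose cluster has size in $[n,2n)$.

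\subsection{The choice of scale}

Let $b=\lceil n^\eps\rceil$, and let $k$ be the least integer with $\theta b^{kd}\geq4n^{1+\eps}$. Then $1\leq k\leq3/\eps$. Put $L=n^{\eps/k}\geq n^{\eps^2/3}$. Take nested partitions of $\Z^d$ into cubes of sides $1,b,\dots,b^k$, with a common uniform shift independent of $\omega$. Let $B_j(x)$ be the cube of side $b^j$ containing $x$. For $x\in W$ let $\pi_j(x,\cdot)$ be the uniform probability measure on $W\cap B_j(x)$. By mass transport,
\begin{equation}\label{eq:sparse}
\bP\bigl(0\in W,\ |W\cap B_j(0)|\leq m\bigr)\leq m\,b^{-jd}\qquad\text{for all }m>0.
\end{equation}
Taking $j=k$ and $m=2n^{1+\eps}$ shows that $\bP(0\in W,\ \pi_k(0,K)\leq L^{-k})\geq\theta/2$. On the other hand, $\pi_0(0,K)=1$ whenever $0\in W$. Hence there is $j\in\{1,\dots,k\}$ such that the set
\[
G=\bigl\{x\in W:\ \pi_{j-1}(x,K_x)\geq L^{-j+1},\ \ \pi_j(x,K_x)\leq L^{-j}\bigr\}
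\]
satisfies $\bP(0\in G)\geq\theta/(2k)$. Fix this $j$, and put
\[
\pi=\pi_{j-1},\qquad r=b^{j-1},\qquad T=\theta r^d,\qquad\zeta=L^{-j+1/2}.
\]
The minimality of $k$ gives $T<4n^{1+\eps}$.

\subsection{Good quadruples}

Let $A\subseteq W$ be a cluster. A \textbf{pendant set} of $A$ is a side of a bridge of $A$ with fewer than $n/4$ vertices. By \eqref{eq:sides}, any two pendant sets are nested or disjoint. The \textbf{rank} of a pendant set $M$ is $\lfloor\log_2|M|\rfloor$; there are at most $\log_2n$ ranks. We call $M$ \textbf{isolated} if
\[
\sum_{z\in M}\pi(z,A\setminus M)\leq\zeta|M|,
\]
and \textbf{maximal} if it is isolated and lies in no larger isolated set of the same rank.

A quadruple $(x_1,x_2,y_1,y_2)$ of vertices in $W\cap B_j(x_1)$ is \textbf{good} if the following hold. We allow $x_1=x_2$.
\begin{enumerate}
\item[(i)] The vertices $x_1,x_2$ lie in one cluster $A$, and the clusters $A$, $A_1=K_{y_1}$ and $A_2=K_{y_2}$ are distinct.
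\item[(ii)] No maximal set contains exactly one of $x_1$ and $x_2$.
\item[(iii)] For $i=1,2$, every pendant set $M\ni y_i$ satisfies $\sum_{z\in M}\pi(z,A\cup A_{3-i})\leq\zeta|M|$.
\end{enumerate}

\begin{lemma}\label{lem:many}
The expected number of good quadruples with $x_1=0$ is at least $\theta n^{-4\eps}(1\vee T)^3/(16k^3)$.
\end{lemma}

\begin{proof}
On the event $\{0\in W\}$, put $x_1=0$ and sample independently $x_2$ uniformly from $K\cap B_{j-1}(0)$ and $y_1,y_2$ from $\pi_j(0,\cdot)$. By mass transport within $B_j(0)$, the vertices $0,y_1,y_2$ play symmetric roles in any translation-invariant event. Let $\mathcal G=\{0,y_1,y_2\in G\}$. Mass transport and Jensen's inequality give
\[
\bP(\mathcal G)=\bE\bigl[\one(0\in W)\,\pi_j(0,G)^3\bigr]\geq\theta/(8k^3).
\]

We first bound the probability that $\mathcal G$ holds and (ii) fails. The kernel $\pi$ is symmetric, and distinct maximal sets of equal rank are disjoint. So, in any cluster $A\subseteq W$, the sum of $\pi(x,x')$ over ordered pairs violating (ii) is at most
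\[
2\sum_{M\subseteq A\text{ maximal}}\zeta|M|\leq2\zeta|A|\log_2n.
\]
When $0\in G$, the law of $x_2$ is at most $L^{j-1}\pi(0,\cdot)$. By mass transport within clusters, the probability in question is at most $2\theta L^{-1/2}\log_2n$.

To treat (i) and (iii), call a cluster $A$ \emph{close} to $y\in W$ if $A=K_y$, or if some pendant set $M\ni y$ has $\sum_{z\in M}\pi(z,A)>\zeta|M|/2$. In the second case, the largest pendant set $M^+\ni y$ of the same rank as $M$ has $\sum_{z\in M^+}\pi(z,A)>\zeta|M^+|/4$. For each rank this can hold for at most $4/\zeta$ clusters, so at most $5\zeta^{-1}\log_2n$ clusters are close to $y$. By the definition of $G$, every cluster $A$ satisfies $\pi_j(y,A\cap G)\leq L^{-j}$. Therefore
\[
\pi_j\bigl(y,\{x\in G:K_x\text{ is close to }y\}\bigr)\leq5L^{-1/2}\log_2n.
\]
If (i) or (iii) fails, then the cluster of one of $0,y_1,y_2$ is close to another of them. By symmetry, this happens together with $\mathcal G$ with probability at most $30\,\theta L^{-1/2}\log_2n$.

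Finally, put $m=n^{-\eps}(1\vee T)$. By \eqref{eq:sparse}, the probability that $0\in W$ and $|W\cap B_{j-1}(0)|<m$ is at most $n^{-\eps}\theta$. So for large $n$, with probability at least $\theta/(16k^3)$, the sampled quadruple is good, $0\in G$, and $|W\cap B_{j-1}(0)|\geq m$. When the last two conditions hold, each possible value of $(x_2,y_1,y_2)$ is sampled with probability at most $L^{j-1}m^{-3}\leq n^{\eps}m^{-3}$. The lemma follows.
\end{proof}

A \textbf{splitting} of a cluster $D$ of $\omega$ is a quadruple such that $e_1=\{x_1,y_1\}$ and $e_2=\{x_2,y_2\}$ are edges of $D$ and the quadruple is good in $\omega\setminus\{e_1,e_2\}$. If $D$ has a splitting then $3n\leq|D|<6n$.

\begin{lemma}\label{lem:few}
Every cluster has at most $C(\log n)^2$ splittings, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Each splitting divides $D$ into three parts $A,A_1,A_2$, and is determined by $(A_1,A_2)$. The set $W$ of the resulting configuration is $W(\omega)\cup D$, so the kernel $\pi$ is the same for all splittings of $D$.

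Call $(u_0,u_1,u_2)\in A\times A_1\times A_2$ \emph{compatible} with the splitting if $u_0$ lies in no pendant set of $A$ that contains $x_1$ or $x_2$. Pendant sets containing a given vertex are nested, so each splitting has at least $n^3/2$ compatible triples, out of at most $(6n)^3$ triples in $D$. It is therefore enough to fix a triple and show that $A_1$ takes $O(\log n)$ values among the compatible splittings. The same then holds for $A_2$ by symmetry.

By \eqref{eq:sides}, the sides in $D$ that contain $u_1$ but neither $u_0$ nor $u_2$ are nested. Let $X$ be the largest. Every compatible splitting has $A_1\subseteq X$, and also $A_2\cap X=\emptyset$ by \eqref{eq:sides}. We claim that if two compatible splittings have $A_1\subsetneq A_1'$, then $M=A_1'\setminus A_1$ satisfies
\begin{equation}\label{eq:spacing}
|M|\geq\min\bigl\{n/4,\ |X\setminus A_1|/2\bigr\}.
\end{equation}
This suffices: as $A_1$ runs through its values in increasing order, $|X\setminus A_1|$ is at each step at least halved or reduced by at least $n/4$.

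To prove \eqref{eq:spacing}, suppose that $|M|<n/4$. We use primes for the second splitting. The only edges of $D$ leaving $M$ are $e_1$ and $e_1'$, whose endpoints in $M$ are $x_1$ and $y_1'$. Thus $M$ is a pendant set of $A_1'$ containing $y_1'$. Since $M\subseteq X\setminus A_1\subseteq A\setminus\{u_0\}$, it is also a pendant set of $A$ containing $x_1$. We have $A\setminus M\subseteq D\setminus A_1'=A'\cup A_2'$, so property (iii) of the second splitting shows that $M$ is isolated in $A$. Hence $M$ lies in a maximal set $M^*$ of $A$ with $|M^*|<2|M|$.

By property (ii) of the first splitting, $M^*$ contains both $x_1$ and $x_2$, and by compatibility it does not contain $u_0$. So $M^*\cup A_1\cup A_2$ is a side in $D$ that contains $u_1$ and $u_2$ but not $u_0$. By \eqref{eq:sides} it contains $X$. Therefore $X\setminus A_1\subseteq M^*$, which proves \eqref{eq:spacing}.
\end{proof}

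\begin{proof}[Proof of Proposition~\ref{prop:trif}]
Fix the cubes and two distinct pairs $e_1,e_2$ within a cube of side $br$. By \eqref{eq:insertion}, both are open with conditional probability at least $c^2(br)^{-2(d+\alpha)}$ given the other pairs. Hence the probability that a given quadruple is a splitting is at least this factor times the probability that it is good. Sum over quadruples with $x_1=0$. Lemmas~\ref{lem:many} and~\ref{lem:few} and mass transport give
\[
c^2(br)^{-2(d+\alpha)}\,\frac{\theta n^{-4\eps}(1\vee T)^3}{16k^3}\leq\bE\,\#\{\text{splittings with }x_1=0\}\leq\frac{C(\log n)^2}{3n}\,\theta_{3n}.
\]
Now use $\theta_{3n}\leq\theta$, $r^d=T/\theta$ and $T<4n^{1+\eps}$. For large $n$ we get, with constants $C_1,C_2$ depending only on $d$,
\[
\theta^{2+2\alpha/d}\leq n^{-1+C_1\eps}\,\frac{T^{2+2\alpha/d}}{(1\vee T)^3}\leq n^{C_2\eps}\max\bigl\{n^{-1},\,n^{-2+2\alpha/d}\bigr\}.
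\]
Thus $\theta\leq n^{-s_0+C_2\eps}$. Choose $\eps\leq(s_0-s)/C_2$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
We may assume that $\bP(|K|<\infty)>0$. All constants depend only on $d$, $\alpha$ and $c$. Let $\kappa=2\alpha/(d+\alpha)$. For $t\geq0$ put $h=e^{-t}$ and
\[
a(t)=h^\kappa m_1,\qquad u(t)=\frac{hm_2}{m_1},\qquad\rho(t)=\frac{m_1m_3}{m_2^2}.
\]
Since $dm_k/dt=hm_{k+1}$, we have
\begin{equation}\label{eq:ode}
(\log m_1)'=u,\qquad(\log a)'=u-\kappa,\qquad u'=u\bigl((\rho-1)u-1\bigr).
\end{equation}

Suppose that $a\geq1$, and apply Theorem~\ref{thm:exchange} with $R=\lceil(a^{1/4}h^{-2})^{1/(d+\alpha)}\rceil$ and $\lambda=cR^{-d-\alpha}$. Then $\eps\leq ca^{-1/4}$ and $\lambda R^dm_1\geq c2^{-\alpha}a^{3/4}$. Dividing \eqref{eq:exchange} by $m_2$ gives
\[
1\leq(1+3\eps)\Bigl(\frac\rho3\Bigr)^{1/2}+\Bigl(\frac{(1+\eps)\rho}{\lambda R^dm_1}\Bigr)^{1/3}.
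\]
Hence there is $C_1>0$ such that
\begin{equation}\label{eq:rho}
\rho\geq3-C_1a^{-1/4}\qquad\text{whenever }a\geq1.
\end{equation}

Choose $a_0\geq1$ with $C_1a_0^{-1/4}\leq1/2$. We claim that
\begin{equation}\label{eq:slope}
u\leq\max\bigl\{\kappa,\ \tfrac12+C_1a^{-1/4}\bigr\}\qquad\text{whenever }a\geq a_0.
\end{equation}
Suppose that this fails at $t_0$, and let $\eps_0=C_1a(t_0)^{-1/4}\in(0,1/2]$. As long as $a\geq a(t_0)$ and $u\geq u(t_0)$, equations \eqref{eq:ode} and \eqref{eq:rho} give $a'>0$ and
\[
u'\geq u\bigl((2-\eps_0)(\tfrac12+\eps_0)-1\bigr)\geq\eps_0u>0.
\]
So these inequalities hold for all $t\geq t_0$, and $u\to\infty$. Then $\log m_1$ grows faster than linearly in $t$. This contradicts $m_1\leq1/h=e^t$ and proves \eqref{eq:slope}.

Note that $a(0)\leq1$. If $\alpha>d/3$ then $\kappa>1/2$, and after enlarging $a_0$ the bound \eqref{eq:slope} says that $a'\leq0$ whenever $a\geq a_0$. Hence $m_1\leq a_0h^{-\kappa}$.

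If $\alpha\leq d/3$, put $\kappa'=1/2-\kappa\geq0$ and $b(t)=h^{1/2}m_1=e^{-\kappa't}a(t)$. Whenever $b\geq a_0$, \eqref{eq:slope} gives $(\log b)'\leq C_1e^{-\kappa't/4}b^{-1/4}$. Hence
\[
b(t)^{1/4}\leq a_0^{1/4}+\frac{C_1}4\int_0^te^{-\kappa's/4}\,ds.
\]
So $b$ is bounded if $\alpha<d/3$, and $b(t)\leq C(1+t)^4$ if $\alpha=d/3$.

In all three cases, $\bP(n\leq|K|<2n)\leq e^2m_1(1/n)/n\leq C\psi(n)$. Summing over $n,2n,4n,\dots$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:insertion}]
Let $n\geq n_0$, with $n_0$ as in Proposition~\ref{prop:trif}. Since $\theta_m\to0$, there is a first $m\in\{n,3n,9n,\dots\}$ with $\theta_{3m}\leq\theta_m$. Then $\theta_n\leq\theta_m\leq m^{-s}\leq n^{-s}$. Sum over $n,2n,4n,\dots$, and enlarge $C$ to cover $n<n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check \eqref{eq:bridge}. In finite volume, opening $e=\{x,y\}$ is a bijection from the configurations in which $H$ and $H'$ are clusters to those in which $H\cup H'\cup\{e\}$ is a cluster. It multiplies the weight by $\bv_e=(e^{\beta J(y-x)}-1)/q$. Each pair $e$ is open with probability at most $(q\vee1)\bv_e$ in every volume, and these bounds are summable at each vertex. So the event that a given finite graph is a cluster is approximated by local events uniformly in the volume, and \eqref{eq:bridge} passes to the limit. This step works for all $q>0$.

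If $\beta_c/2\leq\beta<\beta_c$, then all clusters are finite and $\bv_{\{x,y\}}\geq(c\beta_c/2q)\|x-y\|^{-d-\alpha}$. Theorem~\ref{thm:bridge} gives \eqref{eq:mainvol} with a constant independent of $\beta$. By monotonicity and continuity in finite volume,
\[
\phi_{\beta_c,q}(|K|\geq n)=\sup_V\sup_{\beta<\beta_c}\phi_{V,\beta,q}(|K|\geq n)=\sup_{\beta<\beta_c}\phi_{\beta,q}(|K|\geq n),
\]
so \eqref{eq:mainvol} holds for all $\beta\leq\beta_c$.

For \eqref{eq:maintwo} it is enough to take $\beta=\beta_c$ and, by \cite[Theorem 1.1]{H22}, $q>1$. Write $\bar\tau_S=\sum_xU_S(x)\tau(x)$. By \eqref{eq:mainvol} there is $0<\chi\leq d-\alpha$ such that
\[
\bar\tau_S\leq S^{-d}\phi_{\beta_c,q}\bigl[|K|\wedge(2S)^d\bigr]\leq CS^{-\chi}.
\]
Fix an integer $L\geq2$ with $BL^{-\chi}\leq1/2$, where $B$ is as in Theorem~\ref{thm:infrared}. That theorem, with $w=U_R$ and $S=LR$, gives $\bar\tau_R\leq B\bar\tau_{LR}+C'R^{-d+\alpha}$ for all $R\geq1$. Iterating,
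\[
\bar\tau_R\leq B^m\bar\tau_{L^mR}+C'R^{-d+\alpha}\sum_{i=0}^{m-1}\bigl(BL^{-d+\alpha}\bigr)^i\leq C2^{-m}+2C'R^{-d+\alpha}.
\]
Letting $m\to\infty$ gives
\begin{equation}\label{eq:taubar}
\bar\tau_R\leq2C'R^{-d+\alpha}.
\end{equation}
Since $U_{2r}\geq(4r)^{-d}$ on $\Lambda_r$, this implies \eqref{eq:maintwo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
The function $\tau$ is the covariance of independent signs on the clusters. It is therefore the Fourier transform of a symmetric probability measure $\hat\tau$ on the torus $[-\pi,\pi]^d$. For $w\neq0$ as in Theorem~\ref{thm:infrared}, take $S=\lceil w(0)^{-1/d}\rceil$ and use \eqref{eq:taubar}. This gives
\[
\int\hat w\,d\hat\tau\leq C\Bigl(\int\hat w(k)\,dk\Bigr)^{1-\alpha/d}.
\]
By Fej\'er's theorem the same holds with $\hat w$ replaced by any even continuous function with values in $[0,1]$. By regularity and symmetry, $\hat\tau(P)\leq C\operatorname{Leb}(P)^{1-\alpha/d}$ for every Borel set $P$. So $\hat\tau$ has a density, and taking $P$ to be the set on which this density exceeds $u$ proves the theorem.
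\end{proof}

\end{document}
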